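\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\dx{\,{\mathrm d}x}
\def\loc{{\mathrm{loc}}}
\def\e{{\mathbf e}}
\def\Id{{\mathbb I}}
\DeclareMathOperator{\dive}{div}

\title{A short proof of Lipschitz regularity at nearly linear growth with Orlicz--Sobolev coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of a theorem of Eleuteri and Passarelli di Napoli: local minimizers of
\[
\mathcal F(u,\Omega)=\int_\Omega F(x,Du)\dx
\]
are locally Lipschitz continuous when $F$ has $L\log L$ growth and its dependence on $x$ is controlled in $L^n\log^{\alpha n}L$. The estimate comes from comparing a single directional derivative with a cone, and the argument is the same in every dimension $n\ge2$. It works for $\alpha>2$, instead of $\alpha>4$ (or $\alpha>9/2$ in the plane), needs no radial structure, and replaces the exponential term in the gradient bound by a quadratic one.
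\end{abstract}

\section{Introduction}

{\it It is an error to believe that rigor in the proof is the enemy of simplicity.}

\vspace{4mm}

Hilbert made this remark in the address \cite{H} in which he asked whether the solutions of regular variational problems are analytic. The decisive step towards the answer was taken by De Giorgi \cite{DG} and Nash \cite{N}. Each derivative of a minimizer solves a linear equation with measurable coefficients, and they proved that the solutions of such equations are H\"older continuous, provided the ellipticity is uniform.

For functionals
\begin{equation}\label{functional}
\mathcal F(u,\Omega)=\int_\Omega F(x,Du)\dx
\end{equation}
that are not uniformly elliptic, this reasoning applies only after the gradient is known to be bounded. Gradient bounds have therefore been central to the subject since Marcellini's work on $(p,q)$-growth \cite{M89,M91}. When $F$ depends on $x$, they require a regularity of the coefficients that matches the growth of the ellipticity ratio. Sobolev coefficients are treated in \cite{EMM,DFM21}, and logarithmic refinements of the critical Sobolev classes in \cite{CGHP,Baroni,EMMP,EPgeneral}.

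At nearly linear growth, where the model is $|\xi|\log(1+|\xi|)$, the autonomous theory was developed in \cite{GIS,FS,MS,FM}. For H\"older continuous coefficients see \cite{BDP,DFM23,DDH}. For Orlicz--Sobolev coefficients, Giova \cite{Giova} obtained higher differentiability, and Eleuteri and Passarelli di Napoli \cite{EP} recently obtained Lipschitz continuity. Our purpose is to give a simpler proof of this last result.

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and set $G(t)=t\log(1+t)$. We consider a Carath\'eodory integrand $F:\Omega\times\R^n\to[0,+\infty)$ of class $C^2$ in $\xi$, with $F(x,0)=0$ and with $F_\xi(\cdot,\xi)$ weakly differentiable for each $\xi$. For all $\xi,\mu\in\R^n$ and a.e.\ $x\in\Omega$ we require
\[
c_1G(|\xi|)\le F(x,\xi)\le c_2\big(1+G(|\xi|)\big),\tag{F1}
\]
\[
\lambda\frac{|\mu|^2}{1+|\xi|}\le\langle F_{\xi\xi}(x,\xi)\mu,\mu\rangle\le\Lambda\frac{\log(1+|\xi|)}{|\xi|}|\mu|^2,\tag{F2}
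\]
\[
|F_{\xi x}(x,\xi)|\le h(x)\log(1+|\xi|).\tag{F3}
\]
Here $c_1,c_2,\lambda,\Lambda$ are positive, the last quotient in (F2) is read as $1$ at $\xi=0$, and $h\ge0$ satisfies, for some $\alpha>2$,
\[
H(B):=\Big(\int_Bh^n\log^{\alpha n}(1+h)\dx\Big)^{1/n}<+\infty\qquad\text{for every ball }B\Subset\Omega.\tag{F4}
\]

\begin{definition}
A \emph{local minimizer} of \eqref{functional} is a function $u\in W^{1,1}_\loc(\Omega)$ such that $\mathcal F(u,\Omega')<+\infty$ and $\mathcal F(u,\Omega')\le\mathcal F(u+\varphi,\Omega')$ whenever $\Omega'\Subset\Omega$ is open and $\varphi\in W^{1,1}_0(\Omega')$.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(F1)--(F4)} with $\alpha>2$. Then every local minimizer $u$ of \eqref{functional} belongs to $W^{1,\infty}_\loc(\Omega)$. Given concentric balls $B_\rho\Subset B_R\Subset\Omega$, put
\[
d=R-\rho,\qquad J=\int_{B_R}(1+|Du|)\dx,\qquad E=\int_{B_R}\big(1+G(|Du|)\big)\dx.
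\]
Then
\begin{equation}\label{estimate}
\|Du\|_{L^\infty(B_\rho)}\le C\,\frac{J}{d^n}\log^{n/2}\Big(1+\frac J{d^n}\Big)+4J^2.
\end{equation}
In particular, for every $\theta\ge n$,
\begin{equation}\label{estEP}
\|Du\|_{L^\infty(B_\rho)}\le CE\exp(CE)+\frac{CE}{d^\theta}\log^\theta\Big(1+\frac{CE}{d^\theta}\Big)+C\Big(\frac1{d^\theta}+1\Big)E.
\end{equation}
The constants depend only on $n,\alpha,\lambda,\Lambda$ and on an upper bound for $H(B_R)$.
\end{theorem}

The main theorem of \cite{EP} is \eqref{estEP} for integrands of the form $\widetilde F(x,|\xi|)$, with $\alpha>4$ and $\theta=n$ if $n\ge3$, and with $\alpha>9/2$ and any $\theta>2$ if $n=2$.\footnote{For $n=2$ the exponent is printed in \cite{EP} as $\theta=2q$ with $q<1$. This is a misprint for $q>1$, which is what the proof there gives. For $0<\theta<2$ the estimate is false: take $F=G(|\xi|)$, a nonconstant affine $u$, and $\rho=R/2\to0$.} It is thus contained in Theorem \ref{main}. We do not claim that the range $\alpha>2$ is optimal.

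The proof in \cite{EP} uses the theorem of \cite{Giova} to derive weighted Caccioppoli inequalities for all powers of the gradient. It then runs a Moser iteration, in which $h$ is truncated at a new level at each step, and reabsorbs the supremum of the gradient by a second iteration over radii. The plane is handled separately, through Trudinger's embedding and duality in Orlicz spaces. Finally, the approximation relies on the Lipschitz theory for $L\log L$ functionals with smooth coefficients.

We keep the general scheme of an a priori estimate followed by an approximation, but need none of these ingredients. We select a point at which the gradient has length $M$ and near which it is at most a fixed multiple of $M$. We then look only at the derivative in the direction of the gradient at that point, and only on the set where it lies above a cone with vertex at height $M/2$. On this set the ellipticity ratio is $O(\log M)$, and by Chebyshev's inequality the set has measure $O(1/M)$. An elementary maximum principle shows that the dependence on $x$ can raise the derivative above the cone by at most $CM\log^{2-\alpha}M$, which is negligible compared with $M$ when $\alpha>2$. The only regularity theorem we quote is the linear one of De Giorgi and Nash. It serves to show that the solutions of uniformly elliptic approximating problems are $C^1$, and its constants do not enter the estimate.

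The individual devices are classical, and our contribution is the way they are combined. Lemma \ref{level} is a variant of Stampacchia's maximum principle \cite{St}, close to the rearrangement estimates of \cite{T}. The choice of a weighted maximum point is familiar from harmonic maps \cite{Sch}. Working where one derivative is comparable with the supremum of the gradient is an idea from the theory of the $p$-Laplacian \cite{Ev,DB}. Level set methods were applied to nonuniformly elliptic gradient bounds in \cite{BM,DFM21}, among other works. In Section \ref{secapprox} we mollify $F$ in $x$, as in \cite{EP}, and add a small term of higher growth, as for instance in \cite{ELM}.

\section{Preliminaries and notations}

We write $B_r(x)$ for open balls, $|S|$ for Lebesgue measure, $\Id$ for the identity matrix, $t_+=\max\{t,0\}$, and $D_\e v=\langle Dv,\e\rangle$ for a unit vector $\e$. The value of the constant $C$ may change at each occurrence. Since $F(x,\cdot)$ is minimal at the origin, $F_\xi(x,0)=0$, and (F2) gives
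\begin{equation}\label{quadratic}
0\le F_{\xi\xi}(x,\xi)\le\Lambda\Id,\qquad|F_\xi(x,\xi)|\le\Lambda|\xi|.
\end{equation}

\subsection{The function $h$ on small sets}

Assumption (F4) will be used only through the following property of $h$ on a ball $B$:
\begin{equation}\label{small}
\|h\|_{L^n(S)}\le K\log^{-\alpha}(1/s)\qquad\text{whenever }S\subset B,\quad|S|\le s,\quad 0<s\le\tfrac12.
\end{equation}
It holds with $K=C(n,\alpha)(1+H(B))$. Indeed, splitting $S$ according to whether or not $h\le s^{-1/(2n)}$, we find
\[
\|h\|_{L^n(S)}\le s^{1/(2n)}+(2n)^\alpha H(B)\log^{-\alpha}(1/s).
\]

\subsection{An elementary maximum principle}

\begin{lemma}\label{level}
Let $h$ satisfy \eqref{small} on $B$, let $a,b>0$ and $0<s\le\frac12$. Suppose that $0\le w\in W^{1,2}_0(B)$ satisfies $|\{w>0\}|\le s$ and
\[
\int_{\{w>k\}}|Dw|^2\dx\le\int_{\{w>k\}}(a+bh)^2\dx\qquad\text{for every }k\ge0.
\]
Then
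\[
\|w\|_{L^\infty(B)}\le C(n,\alpha)\big(as^{1/n}+bK\log^{1-\alpha}(1/s)\big).
\]
\end{lemma}

\begin{proof}
Put $\omega(t)=at^{1/n}+bK\log^{-\alpha}(1/t)$, and suppose that $|\{w>k\}|\le t\le s$. We apply the Sobolev inequality $\|\varphi\|_{L^{n/(n-1)}}\le\|D\varphi\|_{L^1}$ to $\varphi=(w-k)_+$, and then H\"older's inequality twice. For every $\ell>0$ this gives
\[
\ell\,|\{w>k+\ell\}|^{1-\frac1n}\le\int_{\{w>k\}}|Dw|\dx\le t^{\frac12}\|a+bh\|_{L^2(\{w>k\})}\le t^{1-\frac1n}\omega(t).
\]
Hence $|\{w>k+2\omega(t)\}|\le t/2$. Starting from $k=0$, $t=s$ and repeating, we obtain, almost everywhere,
\[
w\le2\sum_{j=0}^\infty\omega(2^{-j}s)=2as^{1/n}\sum_{j=0}^\infty2^{-j/n}+2bK\sum_{j=0}^\infty\big(\log(1/s)+j\log2\big)^{-\alpha}.
\]
By comparison with an integral, the last sum is at most $C(\alpha)\log^{1-\alpha}(1/s)$.
\end{proof}

\section{Higher differentiability for the regularized equation}\label{secreg}

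In Sections \ref{secreg}--\ref{secapriori} we suppose that $F$ satisfies (F2) and (F3) on a ball $B_R$ and that, in addition,
\begin{equation}\label{smooth}
F_\xi\in C^1(B_R\times\R^n),\qquad h\in L^\infty(B_R).
\end{equation}
We fix $\varepsilon>0$ and a weak solution $v\in W^{1,2}(B_R)$ of
\begin{equation}\label{regularized}
\dive\big(F_\xi(x,Dv)+\varepsilon Dv\big)=0.
\end{equation}
By \eqref{quadratic} this equation is uniformly elliptic, so the regularity of $v$ is classical. We recall how it follows from the De Giorgi--Nash theorem \cite[Theorem 8.24]{GT}, which we state together with the usual energy estimate.

\begin{theorem}\label{DGN}
Let $B'\Subset B$ be balls, let $A$ be a measurable symmetric matrix field with $\varepsilon\Id\le A\le N\Id$, and let $f\in L^{2n}(B;\R^n)$. Every weak solution $z\in W^{1,2}(B)$ of $\dive(ADz+f)=0$ satisfies
\[
\|z\|_{C^{0,\gamma}(B')}+\|Dz\|_{L^2(B')}\le C\big(\|z\|_{L^2(B)}+\|f\|_{L^{2n}(B)}\big),
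\]
where $\gamma\in(0,1)$ and $C$ depend only on $n,\varepsilon,N,B',B$.
\end{theorem}

\begin{lemma}\label{regular}
We have $v\in C^1(B_R)\cap W^{2,2}_\loc(B_R)$. For every unit vector $\e$, in the weak sense,
\begin{equation}\label{linear}
\dive\big(A\,D(D_\e v)+f\big)=0,\qquad A=F_{\xi\xi}(x,Dv)+\varepsilon\Id,\quad f=F_{\xi x}(x,Dv)\e.
\end{equation}
\end{lemma}

\begin{proof}
On a ball $B\Subset B_R$ and for small $t>0$, the quotient $z_t=(v(\cdot+t\e)-v)/t$ solves $\dive(A_tDz_t+f_t)=0$, where
\[
A_t=\varepsilon\Id+\int_0^1F_{\xi\xi}(x+t\e,Dv+\tau tDz_t)\,{\mathrm d}\tau,\qquad
f_t=\frac{F_\xi(x+t\e,Dv)-F_\xi(x,Dv)}t.
\]
Here $\varepsilon\Id\le A_t\le(\Lambda+\varepsilon)\Id$ and $|f_t|\le\|h\|_{L^\infty}\log(1+|Dv|)\in L^{2n}(B)$. Since $z_t\to D_\e v$ in $L^2(B)$, Theorem \ref{DGN} shows that $D_\e v$ is continuous and belongs to $W^{1,2}_\loc$. We may then differentiate \eqref{regularized} by the chain rule, which gives \eqref{linear}.
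\end{proof}

\section{A Caccioppoli type inequality above a cone}

The next lemma is the only place where equation \eqref{linear} is tested.

\begin{lemma}\label{caccioppoli}
Let $B_r(x_0)\Subset B_R$ be such that $M:=|Dv(x_0)|\ge2$ and $|Dv|\le4^nM$ in $B_r(x_0)$. On this ball define
\[
\e=\frac{Dv(x_0)}M,\qquad\psi(x)=\frac12+4^n\frac{|x-x_0|}r,\qquad w=\Big(\frac{D_\e v}M-\psi\Big)_+.
\]
Then $w\in W^{1,2}_0(B_r(x_0))$ and, for every $k\ge0$,
\[
\int_{\{w>k\}}|Dw|^2\dx\le C(n,\lambda,\Lambda)\int_{\{w>k\}}\Big(\frac{\log M}{r^2}+h^2\log^2M\Big)\dx.
\]
\end{lemma}

\begin{proof}
Near $\partial B_r(x_0)$ we have $\psi>4^n$, so $w$ has compact support. On the set $\{w>0\}$ we have $M/2<|Dv|\le4^nM$. Hence, with $\kappa=\varepsilon+1/M$, assumptions (F2) and (F3) give on this set
\begin{equation}\label{bounds}
C^{-1}\kappa\,\Id\le A\le C\kappa(\log M)\,\Id,\qquad|f|\le Ch\log M.
\end{equation}
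On the same set $A\,D(D_\e v)+f=MA(Dw+X)$, where $X=D\psi+M^{-1}A^{-1}f$. Testing \eqref{linear} with $(w-k)_+$ therefore yields $\int_{\{w>k\}}\langle A(Dw+X),Dw\rangle\dx=0$. By the Cauchy--Schwarz inequality,
\[
\int_{\{w>k\}}\langle ADw,Dw\rangle\dx\le\int_{\{w>k\}}\langle AX,X\rangle\dx.
\]
By \eqref{bounds}, the integrand on the left is at least $C^{-1}\kappa|Dw|^2$, while
\[
\langle AX,X\rangle\le2\langle AD\psi,D\psi\rangle+\frac2{M^2}\langle A^{-1}f,f\rangle\le C\kappa\Big(\frac{\log M}{r^2}+\frac{h^2\log^2M}{(\kappa M)^2}\Big).
\]
It remains to divide by $\kappa$ and to note that $\kappa M\ge1$.
\end{proof}

\section{The a priori estimate}\label{secapriori}

\begin{theorem}\label{apriori}
In the setting of Section \ref{secreg}, suppose that $h$ satisfies \eqref{small} on $B_R$. Then \eqref{estimate} holds with $v$ in place of $u$, with $J=\int_{B_R}(1+|Dv|)\dx$, and with $C=C(n,\alpha,\lambda,\Lambda,K)$. In particular, $C$ is independent of $\varepsilon$ and of $\|h\|_{L^\infty}$.
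\end{theorem}

\begin{proof}
Fix $y\in B_\rho$, and set $m=|Dv(y)|$ and $T=J/d^n$. We must show that $m\le CT\log^{n/2}(1+T)+4J^2$. Since $T\ge|B_1|$, we may assume that
\[
m\ge\max\{m_0,4J^2\},
\]
where $m_0\ge\exp(n)$ will be chosen in terms of $n,\alpha,\lambda,\Lambda,K$.

Let $x_0$ be a maximum point of the continuous function $(d-|x-y|)^{2n}|Dv(x)|$ on $\overline{B_d(y)}\subset B_R$. Put $M=|Dv(x_0)|$ and $2r=d-|x_0-y|$. Comparing $x_0$ with $y$, we get
\begin{equation}\label{pick}
d^{2n}m\le(2r)^{2n}M,
\end{equation}
so that $r>0$ and $M\ge m$. In $B_r(x_0)$ we have $d-|x-y|\ge r$, and hence $|Dv|\le4^nM$. Thus Lemma \ref{caccioppoli} applies. The function $w$ defined there is continuous, $w(x_0)=\frac12$, and by Chebyshev's inequality
\[
|\{w>0\}|\le|\{|Dv|>M/2\}|\le s:=\frac{2J}M\le\frac1{\sqrt M}\le\frac12.
\]
We use Lemma \ref{level} with $a=C\sqrt{\log M}/r$ and $b=C\log M$. As $\log(1/s)\ge\frac12\log M$, it gives
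\[
\frac12\le C\,\frac{\sqrt{\log M}}r\Big(\frac JM\Big)^{1/n}+C\log^{2-\alpha}M.
\]
Since $\alpha>2$ and $M\ge m_0$, we can fix $m_0$ so that the last term is at most $\frac14$. Then $r\le C\sqrt{\log M}\,(J/M)^{1/n}$. We insert this in \eqref{pick} and recall that $t^{-1}\log^nt$ decreases for $t\ge\exp(n)$:
\[
d^{2n}m\le CJ^2\,\frac{\log^nM}M\le CJ^2\,\frac{\log^nm}m.
\]
In other words, $m\le CT\log^{n/2}m$. This implies $m\le CT\sqrt m$, hence $m\le CT^2$ and $\log m\le C\log(1+T)$. Therefore $m\le CT\log^{n/2}(1+T)$.
\end{proof}

\section{The approximation}\label{secapprox}

We now prove Theorem \ref{main}. We abbreviate $\mathcal F(\cdot,B_R)$ to $\mathcal F(\cdot)$, and fix a ball $B$ with $B_R\Subset B\Subset\Omega$ and $H(B)\le H(B_R)+1$. Then \eqref{small} holds on $B$ with $K=C(n,\alpha)(2+H(B_R))$.

\medskip\noindent{\it Step 1: the integrands.}
Let $0\le\phi\in C^\infty_0(B_1(0))$ have integral one. For small $\delta>0$ and $x\in B_R$ set
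\[
F_\delta(x,\xi)=\int_{B_1(0)}F(x+\delta y,\xi)\phi(y)\,{\mathrm d}y,
\]
and denote by $h_\delta$, $u_\delta$, and so on, the same mollification of other functions. By \eqref{quadratic} we may differentiate under the integral sign, and the pair $F_\delta,h_\delta$ satisfies (F2), (F3) and \eqref{smooth}. By Minkowski's inequality, $h_\delta$ satisfies \eqref{small} on $B_R$ with the same $K$.

By (F3) we have $|\partial_\delta D_\xi F_\delta(x,\xi)|\le h_\delta(x)\log(1+|\xi|)$. We integrate along the segment from $0$ to $\xi$, recalling that $F_\delta(x,0)=0$, and then use H\"older's inequality and \eqref{small}. For small $\delta$ this gives
\[
|\partial_\delta F_\delta(x,\xi)|\le h_\delta(x)\,G(|\xi|)\le\frac C\delta\|h\|_{L^n(B_\delta(x))}\,G(|\xi|)\le\frac{CK}{\delta\log^\alpha(1/\delta)}\,G(|\xi|).
\]
The right hand side is integrable at $\delta=0$. Integrating in $\delta$ and using (F1), we find numbers $\sigma(\delta)\to0$ such that
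\begin{equation}\label{close}
|F_\delta(x,\xi)-F(x,\xi)|\le\sigma(\delta)F(x,\xi).
\end{equation}
For a.e.\ $x\in B_R$ this holds for all rational $\xi$, and so, by continuity, for all $\xi$.

\medskip\noindent{\it Step 2: the approximating minimizers.}
Put $\varepsilon=\delta/(1+\|Du_\delta\|^2_{L^2(B_R)})$, and let $v^\delta$ minimize the convex and coercive functional
\[
v\mapsto\int_{B_R}\Big(F_\delta(x,Dv)+\frac\varepsilon2|Dv|^2\Big)\dx\qquad\text{in }u_\delta+W^{1,2}_0(B_R).
\]
Then $v^\delta$ solves \eqref{regularized} with $F_\delta$ in place of $F$. By Theorem \ref{apriori}, it satisfies \eqref{estimate} with a constant independent of $\delta$. Comparison with $u_\delta$ and \eqref{close} give
\begin{equation}\label{energy}
(1-\sigma(\delta))\,\mathcal F(v^\delta)\le(1+\sigma(\delta))\,\mathcal F(u_\delta)+\delta.
\end{equation}

\medskip\noindent{\it Step 3: strong convergence.}
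Set $z^\delta=2u-u_\delta$. Both $Du_\delta$ and $Dz^\delta$ tend to $Du$ in $L^1(B_R)$ and a.e. By (F1), the function $g=G(|Du|)$ is locally integrable. By (F1) again, Jensen's inequality and $G(3t)\le9G(t)$, both $F(x,Du_\delta)$ and $F(x,Dz^\delta)$ are bounded by $9c_2(1+g+g_\delta)$, which converges in $L^1(B_R)$. Vitali's convergence theorem and \eqref{energy} now show that
\begin{equation}\label{limits}
\lim_{\delta\to0}\mathcal F(u_\delta)=\lim_{\delta\to0}\mathcal F(z^\delta)=\mathcal F(u),\qquad\limsup_{\delta\to0}\mathcal F(v^\delta)\le\mathcal F(u).
\end{equation}
Taylor's formula and the lower bound in (F2) give, for all $\xi,\zeta\in\R^n$,
\[
\frac\lambda4\,\frac{|\xi-\zeta|^2}{1+|\xi|+|\zeta|}\le F(x,\xi)+F(x,\zeta)-2F\Big(x,\frac{\xi+\zeta}2\Big).
\]
The midpoint $\frac12(v^\delta+z^\delta)=u+\frac12(v^\delta-u_\delta)$ belongs to $u+W^{1,1}_0(B_R)$, so its energy is at least $\mathcal F(u)$. Consequently
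\[
\frac\lambda4\int_{B_R}\frac{|Dv^\delta-Dz^\delta|^2}{1+|Dv^\delta|+|Dz^\delta|}\dx\le\mathcal F(v^\delta)+\mathcal F(z^\delta)-2\mathcal F(u),
\]
and the left hand side tends to zero by \eqref{limits}. The denominators are bounded in $L^1(B_R)$, by (F1) and \eqref{limits}. The Cauchy--Schwarz inequality then gives $Dv^\delta-Dz^\delta\to0$ in $L^1(B_R)$. Hence $Dv^\delta\to Du$ in $L^1(B_R)$, and a.e.\ along a sequence. Passing to the limit in the estimate for $v^\delta$, we obtain \eqref{estimate} for $u$. In particular $u\in W^{1,\infty}_\loc(\Omega)$.

\medskip\noindent{\it Step 4: proof of \eqref{estEP}.}
We have $J\le3E$ and $E^2\le E\exp(E)$. If $d\ge1$, the right hand side of \eqref{estimate} is at most $CE^2$, because $\log^{n/2}(1+t)\le C(n)t$. If $d<1$, it suffices to use $d^{-n}\le d^{-\theta}$ and $\log^{n/2}(1+t)\le1+\log^\theta(1+t)$. This completes the proof of Theorem \ref{main}.\qed

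\end{document}
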